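# Box products in nilpotent normal form theory: A short proof and a closed formula

Claude

*Autonomous unpublished manuscript*

**Abstract**

The scalar invariants needed for a nilpotent normal form can be built from those of the diagonal blocks of the linear part by taking *box products*. Murdock's factoring method produces a Hilbert basis of prime transvectants, a standard set of monomials forming a vector space basis, and a finite Stanley decomposition. We give a short proof of this result in full generality. The basis property follows from one induction on the strength of a transvectant, with no dimension count. The rest follows from a closed formula for the box product, from which standardness and a Stanley decomposition can be read off. *Boosting* from invariants to equivariants becomes a special case of the same theorem.

## 1. Introduction

Consider a formal system

$$\dot{\mathbf x}=N\mathbf x+\mathbf v(\mathbf x),\qquad \mathbf x\in\mathbb R^n, \tag{1.1}$$

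with $N$ nilpotent and $\mathbf v$ of order at least two. Choose an $\mathfrak{sl}_2$ triad $(X,Y,Z)$ of matrices, with $X=N$ for the $\mathfrak{sl}_2$ style of normal form, or with $Y$ equal to the transpose of $N$ for the inner product style. Then (1.1) is in normal form when $\mathbf v'(\mathbf x)Y\mathbf x=Y\mathbf v(\mathbf x)$. The solutions of this equation are the **equivariants**. They form a module $\mathcal E$ over the algebra $\mathcal I$ of **invariants**, the scalar solutions of $f'(\mathbf x)Y\mathbf x=0$.

The **description problem** asks for a formula that lists each element of $\mathcal I$ or $\mathcal E$ just once. For Jordan blocks of sizes 2 and 3, for example, there are five polynomials for which

$$\mathcal I=\mathbb R[[\alpha_1,\beta_1,\beta_2,\gamma_2]]\oplus\mathbb R[[\alpha_1,\beta_1,\beta_2,\gamma_2]]\gamma_1. \tag{1.2}$$

Such a formula is a **Stanley decomposition**.

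Generators for $\mathcal I$ are classical. Gordan showed that joint covariants are generated by the transvectants attached to the irreducible solutions of a linear Diophantine system; see [5], or [12] for a modern proof. This does not give uniqueness of expression. Cushman and Sanders [2] obtained Stanley decompositions of normal forms in low dimensions, and Murdock [8] showed how to pass from $\mathcal I$ to $\mathcal E$. Murdock and Sanders ([11], [13, Ch. 12]) introduced the box product, which combines descriptions of the invariants for two diagonal blocks, and proved the replacement theorem.

The closest work to ours is Murdock's factoring method [9]. Its main theorem is spread over several statements. Given a Hilbert basis and a standard preferred set for each of the two blocks, it says the following. (All terms are defined below.)

1. The admissible transvectants form a basis of $\mathcal I$, and still do so after arbitrary replacements [9, Thms. 8.4, 9.2].
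2. The primes are finite in number, and the admissible ones form a Hilbert basis of $\mathcal I$ [9, Thms. 11.3, 11.7].
3. For every factoring order, the preferred factorizations are the lexicographically largest ones, and they form a standard preferred set [9, Thms. 11.8, 11.9].
4. A finite block decomposition of this set can be computed from block decompositions of the inputs [9, §§13–15].

In [9], item 1 takes two independence arguments and two dimension counts, the first count amounting to the Clebsch–Gordan theorem. Item 3 takes an injectivity lemma and an exchange argument. Item 4 takes a calculus of "p-matrices" with four algorithms, applied in three stages.

Two observations remove most of this work. **1.** On an invariant, the derivations belonging to the two blocks differ only by a sign. This determines the possible leading terms of invariants, and gives item 1 by a single induction (Theorem 5.2). **2.** A factorization is preferred exactly when no prime divides the product of the later factors. This condition is inherited by divisors and does not distinguish between large exponents. Together with item 1, it gives items 2–4 (Theorem 6.1 and Corollary 7.2). We quote only two outside facts, the structure of finite-dimensional $\mathfrak{sl}_2$ representations and Dickson's lemma.

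Several ingredients are borrowed. Slack variables and induction on the strength of a transvectant belong to Gordan's method [5,12]. Murdock already applies a power of one block's derivation to prove independence [9, Lemmas 7.3, 8.3]; here it also proves spanning. Filtering by such powers is a standard tool for locally nilpotent derivations [4]. Obtaining Stanley decompositions by truncating exponents is the method of Herzog, Vladoiu and Zheng [6, Thm. 2.1], and is related to the elementary decomposition in [10]. Lemma 7.1 adapts the familiar partial-sum argument for bounds of Lambert's type [7]. Our contributions are the spanning argument in this setting, the formula (6.2) and its uses, and the reduction of boosting to the scalar theorem.

The paper has three parts. Part 1 (Sections 2–3) fixes the language. Part 2 (Sections 4–8) treats box products, with the proof in Sections 5–7 and an example in Section 8. Part 3 (Section 9) deduces the boosting theorems, whose proofs are omitted in [9].

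# Part 1. Background

## 2. Basic definitions

A **triad** is a triple $(X,Y,Z)$ of linear operators with $[X,Y]=Z$, $[Z,X]=2X$, and $[Z,Y]=-2Y$. Let $\mathbb N=\{0,1,2,\dots\}$. The following is textbook material [1, Ch. VIII, §1].

**2.1. Theorem.** *Let $(X,Y,Z)$ be a triad on a finite-dimensional real vector space $V$. Then $\ker X$ has a basis of eigenvectors $f$ of $Z$, whose eigenvalues $\widehat f$ lie in $\mathbb N$. For any such basis, the vectors $Y^if$ with $0\le i\le\widehat f$ form a basis of $V$, and $XY^if=i(\widehat f+1-i)Y^{i-1}f$ for $i\geq1$.*

(The theorem is often stated for one such basis. Any other is obtained from it by an invertible matrix in each eigenspace, and the same matrices relate the vectors $Y^if$.) We rescale by putting

$$f^{[i]}=\frac{(\widehat f-i)!}{i!\,\widehat f!}\,Y^if\quad(0\le i\le\widehat f),\qquad f^{[-1]}=0.$$

Then

$$f^{[0]}=f,\qquad Xf^{[i]}=f^{[i-1]},\qquad Zf^{[i]}=(\widehat f-2i)f^{[i]}. \tag{2.1}$$

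An **$\mathfrak{sl}_2$-algebra** is a commutative graded real algebra $R=\bigoplus_{d\ge0}R_d$ with identity, with each $R_d$ finite-dimensional, together with a triad $(\mathcal X,\mathcal Y,\mathcal Z)$ of degree-preserving derivations. Its algebra of **invariants** is $\mathcal I=\ker\mathcal X$. A **weight invariant** is a homogeneous invariant $f$ that is an eigenvector of $\mathcal Z$. The eigenvalue $\widehat f$ is its **weight**, and weights add under multiplication.

The example behind (1.1) is $R=\mathbb R[\mathbf x]$ with

$$\mathcal Xf=f'(\mathbf x)Y\mathbf x,\qquad \mathcal Yf=f'(\mathbf x)X\mathbf x,\qquad \mathcal Zf=f'(\mathbf x)Z\mathbf x. \tag{2.2}$$

**2.2. Remark.** A formal series is invariant exactly when its homogeneous parts are. A homogeneous basis of the polynomial invariants therefore gives each formal invariant a unique expression as a countable linear combination, and likewise for equivariants. From now on we work with polynomials. The formal versions follow by allowing countable sums and writing $\mathbb R[[\cdots]]$ for $\mathbb R[\cdots]$.

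## 3. Hilbert bases, preferred sets, and Stanley decompositions

Vectors in $\mathbb N^p$ are compared componentwise. **Dickson's lemma** [3] states that every subset of $\mathbb N^p$ has finitely many minimal elements.

A **Hilbert basis** of $\mathcal I$ is a list $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_p)$ of weight invariants whose monomials $\boldsymbol\alpha^{\mathbf k}$, $\mathbf k\in\mathbb N^p$, span $\mathcal I$. The weight of $\boldsymbol\alpha^{\mathbf k}$ is $\widehat{\boldsymbol\alpha}\mathbf k=\sum\widehat\alpha_ik_i$. A set $A\subset\mathbb N^p$ is **preferred** if the family $(\boldsymbol\alpha^{\mathbf k})_{\mathbf k\in A}$ is a vector space basis of $\mathcal I$. It is **standard** if $\mathbf k'\le\mathbf k\in A$ implies $\mathbf k'\in A$; equivalently, its complement consists of the exponents of a monomial ideal.

A **block** is a product of $p$ finite or infinite intervals in $\mathbb N$. A **block decomposition** of $A$ is a partition of $A$ into finitely many blocks. A **Stanley decomposition** writes $\mathcal I$ as a finite direct sum of spaces $\mathbb R[T]\varphi$, where $T$ is a subset of the Hilbert basis, $\varphi$ is a monomial, and the multiples of $\varphi$ by monomials in $T$ are linearly independent.

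For $D\in\mathbb N$, let $\mathbf k\wedge D$ be the vector with entries $\min\{k_i,D\}$. Call $D$ a **threshold** for $A$ if

$$\mathbf k\in A\iff\mathbf k\wedge D\in A.$$

Any integer above a threshold is again a threshold.

**3.1. Lemma.** *Every standard set has a threshold. If $D$ is a threshold for a preferred set $A$, then the sets $\{\mathbf k:\mathbf k\wedge D=\mathbf a\}$, for $\mathbf a\in A\cap[0,D]^p$, form a block decomposition of $A$, and*

$$\mathcal I=\bigoplus_{\mathbf a\in A\cap[0,D]^p}\mathbb R[\alpha_i:a_i=D]\,\boldsymbol\alpha^{\mathbf a}$$

*is a Stanley decomposition.*

**Proof.** If $A$ is standard, then $\mathbf k\notin A$ exactly when $\mathbf k$ lies above one of the finitely many minimal elements of $\mathbb N^p\setminus A$. Any upper bound for their entries is a threshold. For the second statement, $A$ is a union of fibers of $\mathbf k\mapsto\mathbf k\wedge D$. The fiber over $\mathbf a$ is given by $k_i=a_i$ where $a_i<D$, and $k_i\ge D$ where $a_i=D$. □

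# Part 2. Box products

## 4. External transvectants and the transvectant cone

As in [9], accents mark the two **inputs**. Let $\acute R$ and $\grave R$ be $\mathfrak{sl}_2$-algebras whose invariants have Hilbert bases $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_p)$ and $\boldsymbol\beta=(\beta_1,\dots,\beta_q)$, with standard preferred sets $\acute A$ and $\grave A$. The **output** is

$$R=\acute R\otimes\grave R,\qquad \mathcal X=\acute{\mathcal X}+\grave{\mathcal X},\quad \mathcal Y=\acute{\mathcal Y}+\grave{\mathcal Y},\quad \mathcal Z=\acute{\mathcal Z}+\grave{\mathcal Z},\qquad \mathcal I=\ker\mathcal X.$$

Each accented operator acts on its own factor, so operators with opposite accents commute. A matrix triad with two diagonal blocks gives this situation, with $R=\mathbb R[\mathbf x]\otimes\mathbb R[\mathbf y]=\mathbb R[\mathbf x,\mathbf y]$.

For weight invariants $f\in\acute R$ and $g\in\grave R$, and $0\le s\le\min\{\widehat f,\widehat g\}$, the **transvectant** of **strength** $s$ is

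$$(f,g)^{(s)}=\frac{s!\,\widehat f!\,\widehat g!}{(\widehat f-s)!\,(\widehat g-s)!}\sum_{j=0}^s(-1)^jf^{[j]}g^{[s-j]}. \tag{4.1}$$

Writing out $f^{[j]}$ and $g^{[s-j]}$ gives exactly the formula [9, (7.1)].

The **transvectant cone** is

$$\mathcal C=\bigl\{(\mathbf k;\boldsymbol\ell;s;\acute u,\grave u)\in\mathbb N^{p+q+3}:\ \widehat{\boldsymbol\alpha}\mathbf k=s+\acute u,\ \ \widehat{\boldsymbol\beta}\boldsymbol\ell=s+\grave u\bigr\}.$$

This is the cone of [9] with the two slack variables $\acute u,\grave u$ recorded. A point $\delta\in\mathcal C$ is **admissible** if $\mathbf k\in\acute A$ and $\boldsymbol\ell\in\grave A$. The admissible points form a set $\mathcal C^*$, which indexes the **admissible transvectants**

$$\mathbb T(\delta)=(\boldsymbol\alpha^{\mathbf k},\boldsymbol\beta^{\boldsymbol\ell})^{(s)}.$$

For $\delta,\delta'\in\mathcal C$, one says that $\delta'$ **divides** $\delta$ if $\delta-\delta'\in\mathcal C$. Since $\mathcal C$ is defined by homogeneous linear equations, *this just means $\delta'\le\delta$*. Since the inputs are standard,

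$$\delta'\in\mathcal C,\quad \delta'\le\delta\in\mathcal C^*\quad\Longrightarrow\quad\delta'\in\mathcal C^*. \tag{4.2}$$

A **prime** is a nonzero point of $\mathcal C$ that is not a sum of two nonzero points of $\mathcal C$. The primes are thus the minimal elements of $\mathcal C\setminus\{0\}$, so *there are finitely many*, by Dickson's lemma. Every nonzero point lies above a prime, and by repeated subtraction is a sum of primes.

Finally, suppose $\delta\in\mathcal C^*$ is written as $\varepsilon_1+\dots+\varepsilon_m$ with all $\varepsilon_i\in\mathcal C$. The summands are admissible by (4.2), and the product $\mathbb T(\varepsilon_1)\cdots\mathbb T(\varepsilon_m)$ is called a **replacement** for $\mathbb T(\delta)$. This includes $\mathbb T(\delta)$ itself, and the empty product $1$ when $\delta=0$.

## 5. The replacement theorem

Say that $h\in\mathcal I$ has **type** $\delta=(\mathbf k;\boldsymbol\ell;s;\acute u,\grave u)$ if

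$$\grave{\mathcal X}^sh=c\,\boldsymbol\alpha^{\mathbf k}\boldsymbol\beta^{\boldsymbol\ell}\quad\text{for some real }c\ne0.$$

In that case $\grave{\mathcal X}^{s+1}h=0$. One may think of $\grave{\mathcal X}^sh$ as the leading term of $h$.

**5.1. Lemma.** *Every replacement for $\mathbb T(\delta)$ is a weight invariant of type $\delta$.*

**Proof.** By (2.1), $\mathcal X$ sends the sum in (4.1) to

$$\sum_{j=1}^{s}(-1)^jf^{[j-1]}g^{[s-j]}+\sum_{j=0}^{s-1}(-1)^jf^{[j]}g^{[s-j-1]}=0.$$

Each term of (4.1) has degree $\deg f+\deg g$ and weight $\widehat f+\widehat g-2s$. The operator $\grave{\mathcal X}^s$ sends $fg^{[s]}$ to $fg$ and kills the other terms. This proves the lemma for $\mathbb T(\delta)$.

If $\grave{\mathcal X}^{s+1}h=0$ and $\grave{\mathcal X}^{s'+1}h'=0$, then only one term survives in the Leibniz rule:

$$\grave{\mathcal X}^{s+s'}(hh')=\binom{s+s'}{s}(\grave{\mathcal X}^sh)(\grave{\mathcal X}^{s'}h').$$

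Hence types add under multiplication. □

**5.2. Theorem** *(Replacement theorem). For each $\delta\in\mathcal C^*$, let $h_\delta$ be any invariant of type $\delta$, for instance any replacement for $\mathbb T(\delta)$. Then $(h_\delta)_{\delta\in\mathcal C^*}$ is a basis of $\mathcal I$.*

**Proof.** Let $f$ and $g$ range over the preferred monomials of the two inputs. By Theorem 2.1, applied in each degree, the products $f^{[i]}g^{[j]}$ with $0\le i\le\widehat f$ and $0\le j\le\widehat g$ form a basis of $R$. On this basis $\acute{\mathcal X}$ lowers $i$ by one and $\grave{\mathcal X}$ lowers $j$ by one. The four spaces in the intersection

$$L_s=\ker\acute{\mathcal X}\cap\ker\grave{\mathcal X}\cap\operatorname{im}\acute{\mathcal X}^s\cap\operatorname{im}\grave{\mathcal X}^s$$

are therefore spanned by the basis elements with $i=0$, with $j=0$, with $i\le\widehat f-s$, and with $j\le\widehat g-s$, respectively. So the products $fg$ with $\widehat f,\widehat g\ge s$ form a basis of $L_s$. These products correspond one-to-one to the points of $\mathcal C^*$ of strength $s$. Thus

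$$\grave{\mathcal X}^s\text{ carries the family of }h_\delta\text{ of strength }s\text{ to a basis of }L_s,\text{ and kills those of lower strength.} \tag{5.1}$$

Independence follows: apply $\grave{\mathcal X}^s$ to a supposed linear relation, where $s$ is the largest strength that has a nonzero coefficient.

For spanning, note that every element of $R$ is killed by a power of $\grave{\mathcal X}$. We show by induction on $s$ that the invariants killed by $\grave{\mathcal X}^s$ lie in the span of the $h_\delta$. The case $s=0$ is trivial. Suppose $h\in\mathcal I$ and $\grave{\mathcal X}^{s+1}h=0$. Since $\acute{\mathcal X}h=-\grave{\mathcal X}h$ and the two operators commute,

$$\grave{\mathcal X}^sh=(-1)^s\acute{\mathcal X}^sh\qquad\text{and}\qquad \acute{\mathcal X}\grave{\mathcal X}^sh=-\grave{\mathcal X}^{s+1}h=0.$$

Hence $\grave{\mathcal X}^sh\in L_s$. By (5.1), some linear combination $h'$ of the $h_\delta$ satisfies $\grave{\mathcal X}^s(h-h')=0$, and the induction hypothesis applies to $h-h'$. □

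## 6. The factoring method: theory

List the admissible primes as $\pi_1,\dots,\pi_t$ in any order, called the **factoring order**. Put $\vartheta_i=\mathbb T(\pi_i)$ and $\boldsymbol\vartheta=(\vartheta_1,\dots,\vartheta_t)$.

Given $\delta\in\mathcal C^*$, remove each prime in turn as often as possible. That is, set $\delta_0=\delta$, and for $i=1,\dots,t$ let

$$K_i=\max\{m\in\mathbb N:m\pi_i\le\delta_{i-1}\},\qquad \delta_i=\delta_{i-1}-K_i\pi_i. \tag{6.1}$$

The resulting $\mathbf K\in\mathbb N^t$ is the **preferred factorization** of $\delta$. The set of all preferred factorizations is the **box product** $A=\acute A\boxtimes_{\boldsymbol\vartheta}\grave A$.

For any $\mathbf K\in\mathbb N^t$, define its **tails**

$$\rho_i(\mathbf K)=\sum_{j>i}K_j\pi_j\in\mathcal C\qquad(0\le i\le t).$$

**6.1. Theorem** *(Main theorem). For every factoring order the following hold.*

1. *The box product is*
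$$A=\bigl\{\mathbf K\in\mathbb N^t:\ \rho_0(\mathbf K)\in\mathcal C^*,\ \text{ and }\ \pi_i\not\le\rho_i(\mathbf K)\text{ for }i=1,\dots,t\bigr\}. \tag{6.2}$$
*The preferred factorization of $\delta\in\mathcal C^*$ is the lexicographically largest solution of $\rho_0(\mathbf K)=\delta$. In particular, $\rho_0:A\to\mathcal C^*$ is a bijection.*
2. *The list $\boldsymbol\vartheta$ is a Hilbert basis of $\mathcal I$, and $A$ is a standard preferred set for it.*
3. *Let $D$ be a threshold for both $\acute A$ and $\grave A$ that is at least as large as every entry of every $\pi_i$. Then $D$ is a threshold for $A$. Hence $A$ has a block decomposition, and $\mathcal I$ has the Stanley decomposition*
$$\mathcal I=\bigoplus_{\mathbf K\in A\cap[0,D]^t}\mathbb R[\vartheta_j:K_j=D]\,\boldsymbol\vartheta^{\mathbf K}. \tag{6.3}$$

**Proof.** 1. Let $\mathbf K$ be produced from $\delta$ by (6.1). Maximality of $K_i$ says that $\pi_i\not\le\delta_i$. Since $\delta_t\le\delta_i$, no admissible prime lies below $\delta_t$. Any prime below $\delta_t$ would be admissible by (4.2), so $\delta_t=0$. Thus $\delta_i=\rho_i(\mathbf K)$ for all $i$, and $\mathbf K$ satisfies the conditions in (6.2).

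Conversely, let $\mathbf K$ satisfy those conditions. Then $\rho_{i-1}(\mathbf K)=K_i\pi_i+\rho_i(\mathbf K)$ with $\pi_i\not\le\rho_i(\mathbf K)$. So the procedure (6.1), started at $\rho_0(\mathbf K)$, removes exactly $K_i$ copies of $\pi_i$ at step $i$. This proves (6.2).

If $\rho_0(\mathbf K')=\delta$ and $\mathbf K'$ agrees with the preferred factorization $\mathbf K$ of $\delta$ before position $i$, then $K_i'\pi_i\le\delta_{i-1}$, so $K_i'\le K_i$. Thus $\mathbf K$ is lexicographically largest.

2. By part 1, the monomials $\boldsymbol\vartheta^{\mathbf K}$ with $\mathbf K\in A$ supply one replacement for each admissible transvectant. They form a basis of $\mathcal I$ by Theorem 5.2, and the $\vartheta_i$ are weight invariants by Lemma 5.1. If $\mathbf K'\le\mathbf K$, then $\rho_i(\mathbf K')\le\rho_i(\mathbf K)$ for all $i$. In view of (4.2), every condition in (6.2) passes from $\mathbf K$ to $\mathbf K'$. So $A$ is standard.

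3. By the choice of $D$, the conditions in (6.2) depend only on the vectors $\rho_i(\mathbf K)\wedge D$. Each entry of such a vector has the form $\min\{\sum_jc_jK_j,\,D\}$ with $c_j\in\mathbb N$. Lowering an exponent $K_j>D$ to $D$ does not change this number: either $c_j=0$, or the number is $D$ both before and after. So $D$ is a threshold for $A$, and Lemma 3.1 gives the rest. □

By part 2, the output satisfies the hypotheses placed on the inputs, so the construction can be repeated for any number of Jordan blocks.

## 7. The factoring method: computation

To turn (6.3) into an algorithm, it remains to locate the primes. Let $W\ge1$ be an integer bounding all the weights $\widehat\alpha_i$ and $\widehat\beta_j$, and write $|\mathbf k|=\sum k_i$.

**7.1. Lemma.** *Every prime satisfies $|\mathbf k|+|\boldsymbol\ell|\le2W$.*

**Proof.** Take a point of $\mathcal C$ with $|\mathbf k|+|\boldsymbol\ell|>2W$. Make a list containing $k_i$ copies of $\widehat\alpha_i$ for each $i$ and $\ell_j$ copies of $-\widehat\beta_j$ for each $j$. Pad it with copies of $1$ or with copies of $-1$, but not both, so that its sum is zero. The list has $m>2W$ terms.

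Reorder it by taking a nonnegative term when the running sum is at most zero, and a negative term otherwise. This is always possible because the total is zero. The running sums stay among the $2W$ integers in $(-W,W]$, so two of the sums of lengths $0,\dots,m-1$ coincide. The list therefore splits into two nonempty parts of sum zero. Neither part can consist only of padding.

This gives $(\mathbf k,\boldsymbol\ell)=(\mathbf k',\boldsymbol\ell')+(\mathbf k'',\boldsymbol\ell'')$ with both summands nonzero. Since the padding has only one sign, the differences $\widehat{\boldsymbol\alpha}\mathbf k'-\widehat{\boldsymbol\beta}\boldsymbol\ell'$ and $\widehat{\boldsymbol\alpha}\mathbf k''-\widehat{\boldsymbol\beta}\boldsymbol\ell''$ are both nonnegative or both nonpositive. Hence

$$\min\{\widehat{\boldsymbol\alpha}\mathbf k',\widehat{\boldsymbol\beta}\boldsymbol\ell'\}+\min\{\widehat{\boldsymbol\alpha}\mathbf k'',\widehat{\boldsymbol\beta}\boldsymbol\ell''\}=\min\{\widehat{\boldsymbol\alpha}\mathbf k,\widehat{\boldsymbol\beta}\boldsymbol\ell\}\ge s.$$

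Write $s=s'+s''$ in $\mathbb N$ with each summand at most the corresponding minimum. This expresses the given point as a sum of two nonzero points of $\mathcal C$. □

**7.2. Corollary.** *The admissible primes, and a block decomposition of $\acute A\boxtimes_{\boldsymbol\vartheta}\grave A$ for any factoring order, can be computed in finitely many steps from the weights and from block decompositions of $\acute A$ and $\grave A$.*

**Proof.** The primes are the minimal elements among the finitely many nonzero points of $\mathcal C$ with $|\mathbf k|+|\boldsymbol\ell|\le2W$. Keep the admissible ones. Choose $D$ larger than their entries and larger than all finite endpoints in the input blocks. Then $D$ is a threshold for both inputs. Test the points of $[0,D]^t$ against (6.2), and apply part 3 of Theorem 6.1 and Lemma 3.1. □

**7.3. Remark.** The set $A$ is the same as in [9], but (6.3) usually cuts it into more pieces than necessary, and we make no claim about running time. For a short decomposition, read off from (6.2) the minimal monomials outside $A$, all of which have exponents in $[0,D]^t$. Then proceed by inspection, as in the next section, or by the algorithms in [10].

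**7.4. Remark.** Corollary 7.2 replaces the p-matrix calculus of [9, §§13–15], whose auxiliary statements we neither use nor reprove. One of them, the finiteness assertion in [9, Thm. 15.3], needs a restriction on the p-matrices allowed. In the notation used there, take $p=q=1$, $\widehat\alpha=2$, $\widehat\beta=1$, $\vartheta=\alpha$, $P=\{s\le k,\ s\le\ell\}$, and $Q=\{s\le2k,\ s\le\ell\}$. Then $P[j]\cap Q=\{s\le k+j\}\cap Q$ gains the new point $(k;\ell;s)=(j;2j;2j)$ for every $j\geq 1$.

## 8. The example $N_{223}$

The largest scalar example in [9] has Jordan blocks of sizes 2, 2, and 3. Only its first steps are carried out there. With (6.2) the whole calculation fits in one table.

**8.1. Example.** $N_{223}$.

The input invariants are the polynomial algebras $\mathbb R[\alpha_1,\alpha_2,\alpha_3]$, with weights $1,1,0$, and $\mathbb R[\beta_1,\beta_2]$, with weights $2,0$. Every point of $\mathcal C$ is admissible. The primes for $\alpha_3$ and $\beta_2$ are unit vectors, so no other prime involves their coordinates and (6.2) does not restrict their exponents. We omit them. The remaining equations are $k_1+k_2=s+\acute u$ and $2\ell_1=s+\grave u$.

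The eight points below are pairwise incomparable. Every nonzero point of the cone lies above one of them, as the cases $s=0$, $s=1$, and $s\ge2$ show. They are therefore the primes. The last column lists the minimal monomials in later primes whose tail lies above the prime of that row.

| prime | $(k_1,k_2;\ell_1;s;\acute u,\grave u)$ | excluded by (6.2) |
|---|---|---|
| $\alpha_1$ | $(1,0;0;0;1,0)$ | $\alpha_2\gamma_1,\ \alpha_2\gamma_3,\ \alpha_2\gamma_4$ |
| $\alpha_2$ | $(0,1;0;0;1,0)$ | none |
| $\beta_1$ | $(0,0;1;0;0,2)$ | $\gamma_1^2,\ \gamma_1\gamma_2,\ \gamma_2^2$ |
| $\gamma_1=(\alpha_1,\beta_1)^{(1)}$ | $(1,0;1;1;0,1)$ | $\gamma_2\gamma_3,\ \gamma_2\gamma_4$ |
| $\gamma_2=(\alpha_2,\beta_1)^{(1)}$ | $(0,1;1;1;0,1)$ | none |
| $\gamma_3=(\alpha_1^2,\beta_1)^{(2)}$ | $(2,0;1;2;0,0)$ | $\gamma_4^2$ |
| $\gamma_4=(\alpha_1\alpha_2,\beta_1)^{(2)}$ | $(1,1;1;2;0,0)$ | none |
| $\gamma_5=(\alpha_2^2,\beta_1)^{(2)}$ | $(0,2;1;2;0,0)$ | none |

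The box product consists of the monomials divisible by no entry of the last column. Sort them according to whether they contain one of $\alpha_2,\gamma_2$. With $\mathcal R=\mathbb R[\alpha_1,\alpha_3,\beta_1,\beta_2,\gamma_5]$, this gives

$$\mathcal I=\mathcal R[\gamma_3](1\oplus\gamma_1\oplus\gamma_4\oplus\gamma_1\gamma_4)\ \oplus\ \mathcal R[\alpha_2](\alpha_2\oplus\gamma_2),$$

which is [9, (16.15)]. □

# Part 3. Boosting

## 9. Boosting to equivariants

Let $(X,Y,Z)$ be a triad of $n\times n$ matrices. Take $\acute R=\mathbb R[\mathbf x]$ with the triad (2.2), and let its invariants $\acute{\mathcal I}$ have Hilbert basis $\boldsymbol\alpha$ and standard preferred set $\acute A$. We may assume that each $\alpha_i$ is a preferred monomial, since otherwise it divides none and can be dropped.

For the right input we use the familiar square-zero extension. Let $\grave R=\mathbb R\oplus\mathbb R^n$, placed in degree zero, with the product of any two vectors defined to be zero. The triad $(-Y,-X,-Z)$ on $\mathbb R^n$, extended by zero on $\mathbb R$, consists of derivations of $\grave R$. Choose a basis $\mathbf B=(\mathbf b_1,\dots,\mathbf b_q)$ of $\ker Y$ made of eigenvectors of $-Z$. It is a Hilbert basis for the invariants of $\grave R$, with standard preferred set $\grave A=\{\boldsymbol\ell:|\boldsymbol\ell|\le1\}$.

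Now $R=\mathbb R[\mathbf x]\oplus(\mathbb R[\mathbf x]\otimes\mathbb R^n)$. The second summand is the space of polynomial vector fields, on which $\mathcal X\mathbf v=\mathbf v'(\mathbf x)Y\mathbf x-Y\mathbf v$. Therefore

$$\mathcal I=\acute{\mathcal I}\oplus\mathcal E. \tag{9.1}$$

The transvectants $(\boldsymbol\alpha^{\mathbf k},\mathbf b_j)^{(s)}$ given by (4.1) are those of [9, (17.3)]. Part 1 of the next theorem contains [9, Thms. 17.5, 17.6].

**9.1. Theorem** *(Boosting).*

1. *For each $\mathbf k\in\acute A$, each $j$, and each $s$ with $0\le s\le\min\{\widehat{\boldsymbol\alpha}\mathbf k,\widehat{\mathbf b}_j\}$, choose any $\boldsymbol\kappa\le\mathbf k$ with $\widehat{\boldsymbol\alpha}\boldsymbol\kappa\ge s$. The vector fields $\boldsymbol\alpha^{\mathbf k-\boldsymbol\kappa}(\boldsymbol\alpha^{\boldsymbol\kappa},\mathbf b_j)^{(s)}$ form a basis of $\mathcal E$.*
2. *Let $\acute A\boxtimes\mathbf B$ be the basis obtained by factoring out $\alpha_1,\dots,\alpha_p$ in turn, each as often as possible. It consists of the fields $\boldsymbol\alpha^{\mathbf m}(\boldsymbol\alpha^{\boldsymbol\kappa},\mathbf b_j)^{(s)}$ in which the transvectant is prime, $\mathbf m+\boldsymbol\kappa\in\acute A$, and*
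$$\widehat{\boldsymbol\alpha}\boldsymbol\kappa-s+\sum_{r>i}m_r\widehat\alpha_r<\widehat\alpha_i\qquad\text{whenever }\kappa_i>0. \tag{9.2}$$
*It yields a Stanley decomposition of $\mathcal E$ with coefficient rings generated by subsets of $\boldsymbol\alpha$, computable from a block decomposition of $\acute A$.*

**Proof.** A replacement for $\mathbb T(\delta)$ lies in the first summand of (9.1) if $\boldsymbol\ell=0$, and in the second if $|\boldsymbol\ell|=1$. Part 1 therefore follows from Theorem 5.2.

The admissible primes with $\boldsymbol\ell=0$ are $\alpha_1,\dots,\alpha_p$; put them first in the factoring order. The others have $|\boldsymbol\ell|=1$. A monomial of the box product lying in $\mathcal E$ thus contains exactly one vector prime, and has the form stated in part 2.

For $i\le p$, the only possibly nonzero entries of $\pi_i$ are $k_i=1$ and $\acute u=\widehat\alpha_i$. The corresponding entries of the tail $\rho_i$ are $\kappa_i$ and the left side of (9.2). For $i>p$, the tail is zero or a prime other than $\pi_i$, so $\pi_i\not\le\rho_i$ holds automatically. Hence (6.2) reduces to the stated conditions.

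A vector prime has square zero, so it occurs in no coefficient ring of (6.3). Each summand of (6.3) therefore lies in $\acute{\mathcal I}$ or in $\mathcal E$. Those in $\mathcal E$ give the required decomposition, which is computable by Corollary 7.2. □

**9.2. Example.** $\mathcal E_2$, the equivariants for one Jordan block of size 2.

Here $\boldsymbol\alpha=(x_1)$ and $\mathbf B=(\mathbf e_2)$, both of weight 1, and $\acute A=\mathbb N$. The vector primes are $\mathbf e_2$ and $(x_1,\mathbf e_2)^{(1)}=-(x_1\mathbf e_1+x_2\mathbf e_2)$. Condition (9.2) is vacuous for the first and reads $0<1$ for the second. Thus

$$\mathcal E_2=\mathbb R[x_1]\,\mathbf e_2\oplus\mathbb R[x_1]\,(x_1\mathbf e_1+x_2\mathbf e_2).$$

Passing to formal series and discarding the terms of degree less than two gives the normal form for (1.1). □
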